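# The sharp law of large numbers for continuous exchange-driven growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Schlichting proved subsequential convergence of a stochastic mass-exchange system to the continuous generalized exchange-driven growth equation. We remove their moment hypothesis and extend the result to symmetric kernels of degree up to three. Under an Osgood condition on the tail of the initial law, the solution is unique and the whole sequence converges, with no differentiability of the kernel. For bilinearly bounded kernels this condition is sharp: without it, uniqueness can fail and the limit can be random. For Lipschitz kernels a first moment suffices, and a moment of order greater than two gives the optimal rate $L^{-1/2}$.

## 1. Introduction

### 1.1 The model

Write $\mathbb R_+=[0,\infty)$, $w(x)=1+x$ and $\langle f,\mu\rangle=\int f\,d\mu$. Let $\mathcal P_\lambda$ be the space of probability measures on $\mathbb R_+$ with a finite moment of order $\lambda$, with the Wasserstein metric $W_\lambda$.

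A *kernel* is a Borel family of finite measures $K(x,y,dz)$ on $[0,x]$. It is the rate at which a cluster of size $x$ gives mass $z$ to one of size $y$. Put

$$\Delta f(x,y,z)=f(x-z)+f(y+z)-f(x)-f(y),$$

$$\mathcal Kf(x,y)=\tfrac12\int\Delta f(x,y,z)K(x,y,dz)+\tfrac12\int\Delta f(y,x,z)K(y,x,dz).$$

The exchange-driven growth equation is

$$\langle f,c_t\rangle=\langle f,c_0\rangle+\int_0^t\langle\mathcal Kf,c_s^{\otimes2}\rangle\,ds.\tag{1}$$

The particle system has $L\ge2$ clusters $X_1,\dots,X_L$ and a kernel $K_L$, with associated operator $\mathcal K_L$. For $i\ne j$, cluster $i$ gives mass $z$ to cluster $j$ at rate $K_L(X_i,X_j,dz)/(L-1)$. Let $\mu^L_t=L^{-1}\sum_i\delta_{X_i(t)}$. The model of [LS1] has sizes in $\varepsilon\mathbb N_0$, with $\varepsilon=\varepsilon_L\to0$, and

$$K(x,y,dz)=k(x,y,z)1_{z\le x}\,dz,\qquad K_L(x,y,\cdot)=\varepsilon\sum_{1\le d\le x/\varepsilon}k(x,y,d\varepsilon)\,\delta_{d\varepsilon}.\tag{2}$$

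### 1.2 Previous results

Lam and Schlichting [LS1, Theorem 1.8] consider continuous $k\le Cw(x)w(y)\varphi(z)$, where $\varphi$ and $z\varphi$ are integrable and uniformly continuous. They also require:

- a modulus of continuity in $z$ common to all $x,y$;
- a uniform initial second moment (their case 1) or superlinear moment (their case 2);
- that $\varepsilon\to0$ sufficiently fast.

Their theorem states convergence along a subsequence to a deterministic solution. For the whole sequence they need, in addition, an entropy bound, the condition $k(x,y,x)=0$, and bounds on $\partial_xk$, $\partial_yk$ and $\partial_x\partial_yk$. Their uniqueness theorem concerns solutions with densities.

Barik, da Costa, Pinto and Sasportes [BCPS] prove uniqueness of densities when $k\le C\sqrt{w(x)w(y)}\,\varphi(z)$. The sequel [LS2] treats the equation for symmetric kernels of total degree at most three and degree $\lambda\le2$ in each variable. It proves existence under a second-derivative bound, and uniqueness among densities with bounded moments of order $2\lambda$. It leaves measure solutions open.

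For the discrete model, in which $z=1$, mean-field limits are proved in [GJ] for bilinear rates, in [Ko] for symmetric superlinear rates, and in [KM] on dense graphs. Uniqueness is known under moment assumptions [E] or bounds on differences of the rates [S]. The gap between the growth bound that gives existence and these difference bounds is listed as open in [S, §1.4].

I know of no previous convergence rate for (2), and no previous non-uniqueness example for either model.

### 1.3 New results

Fix $\lambda\in[1,2]$, and set $\lambda'=\min(\lambda,3-\lambda)$ and $v=w^\lambda$. **Throughout, $K$ and all $K_L$ satisfy the following condition, with the same $\kappa$.**

**(K)** The kernel is a sum of kernels $K^b+K^s$, where $K^s(x,y,\cdot)=K^s(y,x,\cdot)$ and

$$\int(1+z)K^b(x,y,dz)\le\kappa\, w(x)w(y),\qquad \int(1+z^2)K^s(x,y,dz)\le\kappa B(x,y),$$

with $B(x,y)=w(x)^\lambda w(y)^{\lambda'}+w(x)^{\lambda'}w(y)^\lambda$.

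For $\lambda=1$ we enlarge $\kappa$ and take $K^s=0$. This is the bilinear class.

A *solution* is a Borel curve in $\mathcal P_\lambda$ with $\langle v,c_t\rangle$ locally bounded that satisfies (1) for all bounded Borel $f$. Let $\mathcal S(c_0)$ be the set of solutions starting from $c_0\in\mathcal P_\lambda$. We use three further conditions.

**(C)** For each $f\in C_c^\infty(\mathbb R_+)$, the function $\mathcal Kf$ is continuous and $\mathcal K_Lf\to\mathcal Kf$ locally uniformly.

**(O)** $\displaystyle\int_0^1\frac{d\theta}{\Psi_{c_0}(\theta)}=\infty$, where $\displaystyle\Psi_\mu(\theta)=\int\frac{\theta v^2}{1+\theta v}\,d\mu$.

**(Lip)** $\lambda=1$, and for all $x,x',y$,

$$\int z\,\big(|K(x,y,\cdot)-K(x',y,\cdot)|+|K(y,x,\cdot)-K(y,x',\cdot)|\big)(dz)\le\Lambda\, w(y)|x-x'|.$$

Condition (O) holds if $c_0((r,\infty))=O(r^{-2\lambda})$, since then $\Psi_{c_0}(\theta)\le C\theta\log(e/\theta)$ on $(0,1]$. In particular it holds if $c_0\in\mathcal P_{2\lambda}$. It fails for tails of order $r^{-2\lambda}(\log r)^\delta$ with $\delta>0$.

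**Theorem 1 (law of large numbers).**

(a) Assume (C), and let $\mu^L_0\to c_0$ in $\mathcal P_\lambda$ in probability. Then $\mathcal S(c_0)$ is a nonempty compact subset of $C(\mathbb R_+;\mathcal P_\lambda)$, and for every $T$,

$$\inf_{c\in\mathcal S(c_0)}\ \sup_{t\le T}W_\lambda(\mu^L_t,c_t)\to0\quad\text{in probability.}$$

In particular the laws of $\mu^L$ are tight in Skorokhod space, and every limit is carried by $\mathcal S(c_0)$.

(b) Under (O) there is at most one solution, even if $K$ is only Borel. Hence, in (a), condition (O) implies that the whole sequence converges to the unique solution.

For $p>1$ define

$$\eta_L=\begin{cases}L^{-1/2},&p>2,\\ (L^{-1}\log L)^{1/2},&p=2,\\ L^{-(1-1/p)},&1<p<2.\end{cases}$$

**Theorem 2 (stability and rates).** Assume (Lip).

(a) Every $c_0\in\mathcal P_1$ has exactly one solution $c$, and any two solutions satisfy

$$W_1(c_t,\tilde c_t)\le e^{\Lambda\langle w,c_0+\tilde c_0\rangle t}\,W_1(c_0,\tilde c_0).$$

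So in Theorem 1(a) the whole sequence converges, with no tail condition.

(b) Suppose $|\mathcal K_Lf-\mathcal Kf|\le\delta_L\,w\otimes w$ for all 1-Lipschitz $f$. Then for any initial law,

$$\mathbb E\sup_{t\le T}W_1(\mu^L_t,c_t)\le C\big(\mathbb EW_1(\mu_0^L,c_0)+\delta_L+\eta_L\,\mathbb E\langle w^p,\mu^L_0\rangle\big),$$

where $C$ depends only on $\kappa,\Lambda,p,T$ and $\langle w,c_0\rangle$. If the initial sizes are independent with law $c_0\in\mathcal P_p$, the bound is $O(\eta_L+\delta_L)$. Rounding them down to $\varepsilon\mathbb N_0$ adds $O(\varepsilon)$.

(c) Let $K_L=K$ and $\Gamma f(x,y)=\int(\Delta f)^2K(x,y,dz)$. Suppose $\langle\Gamma f,c_0^{\otimes2}\rangle>0$ for some $f\in C_c^\infty$. Then for all deterministic $\mu_0^L\to c_0$ in $\mathcal P_1$ and all $T>0$,

$$\liminf_{L\to\infty}\sqrt L\ \mathbb E\sup_{t\le T}W_1(\mu_t^L,c_t)>0.$$

**Theorem 3 (sharpness).** Let $\lambda=1$.

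(a) There is a smooth $k\le2w(x)w(y)\phi(z)$, with $\phi\in C_c^\infty$, such that the following holds for *every* $c_0\in\mathcal P_1$ on $\mathbb N_0$ that violates (O). The set $\mathcal S(c_0)$ is infinite. Moreover, system (2) has random initial states with $\mu^L_0\to c_0$ almost surely for which no subsequence of the laws of $\mu^L$ converges to a Dirac mass.

(b) Both conclusions also hold for a kernel and initial states that satisfy all hypotheses of [LS1, Theorem 1.8, case 2].

(c) The discrete model has rates $k(i,j)\le i(j+1)$ and an initial datum with finite moments of all orders $p<2$ that admit infinitely many mass-conserving solutions.

Rounding sizes to integers does not affect (O). By Theorem 3(a), it is therefore the exact tail condition for the bilinear class.

Section 6 checks that the setting of [LS1] is covered by (K) and (C), and that its uniqueness assumption implies (Lip). In their case 1, Fatou's lemma gives $c_0\in\mathcal P_2$, so the whole sequence converges with no further assumption. Theorem 3(b) shows that the deterministic limit asserted in their case 2 can fail, and Theorem 1(a) replaces that assertion. Theorem 3(c) shows that the gap in [S, §1.4] is real. It also shows that a moment of order $p\in(1,2)$ does not ensure uniqueness, contrary to a remark there.

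We do not treat the kernels singular at zero that [LS2] allows, and we do not claim that (O) is sharp for $\lambda>1$.

**Sources of ideas.** Weighted total variation estimates are classical for coagulation [BC, N], and [N] contains a non-uniqueness example for Smoluchowski's equation. Tail functions are used for uniqueness in [LM, S, LS1]. Smoothing the absolute value of a tail difference to obtain a rate is an idea of [CF]. The counterexamples imitate the explosion of Markov branching processes [H].

## 2. A priori estimates

Condition (K) gives

$$|\mathcal Kf|\le C\min(\|f\|_\infty,\operatorname{Lip}f)\,v\otimes v.\tag{3}$$

By truncation, (1) extends to Lipschitz $f$. In particular $\langle w,c_t\rangle$ is constant. Conversely, both sides of (1) are integrals of $f$ against finite signed measures. So it suffices to verify (1) on a countable set $\mathcal F\subset C_c^\infty(\mathbb R_+)$ that is dense in $C_0(\mathbb R_+)$. We fix such a set. For $\lambda=1$, our solutions are thus those of [LS1].

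For $\theta>0$ let

$$f_\theta=\frac{\theta v^2}{1+\theta v},\qquad g_\theta=\frac v{1+\theta v}.$$

Then $\Psi_\mu(\theta)=\langle f_\theta,\mu\rangle$ decreases to $0$ as $\theta\downarrow0$, for $\mu\in\mathcal P_\lambda$. Also

$$v=f_\theta+g_\theta,\qquad g_\theta\le1/\theta,\qquad vg_\theta=f_\theta/\theta,\qquad v1_{v\ge1/\theta}\le2f_\theta.\tag{4}$$

**Lemma 1.** The following bounds hold with $C=C(\kappa)$, for $K$ and for each $K_L$.

(i) Let $f$ be $v$ or $f_\theta$, and let $g=f/(1+af)$ with $a\ge0$. Then $\mathcal Kg\le C(f\otimes v+v\otimes f)$.

(ii) If $f=v$, then moreover $\mathcal Kg\le C(v\otimes w+w\otimes v)$.

(iii) If $h\in C^1$ and $|h'|\le v/w$, then $\Gamma h\le C(v^2\otimes v+v\otimes v^2)$.

*Proof.* Differentiation gives $0\le f'\le4f/w$ and $0\le f''\le12f/w^2$. Hence $f(2x)\le16f(x)$. Also $f/w$ is nondecreasing, $0\le g'\le f'$ and $g''\le f''$. For $z\le x$ we obtain

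$$\Delta g(x,y,z)\le g(y+z)-g(y)\le4z\frac{f(x+y)}{w(x+y)}\le Cz\Big(\frac{f(x)}{w(x)}+\frac{f(y)}{w(y)}\Big).$$

So $K^b$ contributes at most $C(f\otimes w+w\otimes f)$ to $\mathcal Kg$.

By symmetry, $K^s$ is carried by $z\le x\wedge y$. It contributes $\frac12\int(D_zg(x)+D_zg(y))K^s(x,y,dz)$, where

$$D_zg(x):=g(x+z)-2g(x)+g(x-z)\le Cz^2f(x)/w(x)^2.$$

This bound is Taylor's formula if $z\le w(x)/2$. Otherwise it follows from $D_zg(x)\le f(2x)$. The contribution of $K^s$ is therefore at most

$$CB(x,y)\big(f(x)/w(x)^2+f(y)/w(y)^2\big).$$

Since $B\le2v\otimes v$ and $v\le w^2$, this proves (i). For $f=v$ and $x\le y$, the last display is at most $Cw(x)^{\lambda+\lambda'-2}v(y)\le Cw(x)v(y)$. This proves (ii).

For (iii), put $s=x\vee y$. Then $|\Delta h|\le Czv(s)/w(s)$. Using $z\le w(s)$ for $K^b$ and $B\le2v\otimes v$ for $K^s$, we get $\int z^2K(x,y,dz)\le Cw(s)^2v(x\wedge y)$. These two bounds give (iii). ∎

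**Lemma 2.** Every solution satisfies, for $t\le T$ and $\theta>0$,

$$\langle v,c_t\rangle\le C_T,\qquad\Psi_{c_t}(\theta)\le C_T\Psi_{c_0}(\theta).$$

Here $C_T$ depends only on $\kappa$, $T$ and an upper bound for $\langle v,c_0\rangle$. Moreover $c$ is continuous in the norm $\langle v,|\cdot|\rangle$. Hence it is continuous in $\mathcal P_\lambda$, and $t\mapsto\langle f,c_t\rangle$ is $C^1$ for bounded Borel $f$.

*Proof.* Insert $g=f/(1+af)$ in (1), apply Lemma 1, and let $a\downarrow0$. Gronwall's lemma gives the first bound from (ii) and mass conservation. It then gives the second from (i).

By (3), $c$ is locally Lipschitz in total variation. By (4),

$$\langle v,|c_t-c_s|\rangle\le\theta^{-1}\|c_t-c_s\|_{TV}+2C_T\Psi_{c_0}(\theta).$$

Let $s\to t$ and then $\theta\to0$. The last assertion follows from (3). ∎

For the particle system put

$$\pi^L_t=\frac1{L(L-1)}\sum_{i\ne j}\delta_{(X_i(t),X_j(t))}.$$

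If $\operatorname{diag}\mu$ is the image of $\mu$ under $x\mapsto(x,x)$, then

$$\pi^L\le2(\mu^L)^{\otimes2},\qquad\pi^L-(\mu^L)^{\otimes2}=L^{-1}(\pi^L-\operatorname{diag}\mu^L).\tag{5}$$

Exchanges occur with intensity $L\,\pi^L_t(dx,dy)K_L(x,y,dz)$. Given the initial state, sizes and rates are bounded. So for continuous $f$,

$$M^{L,f}_t=\langle f,\mu^L_t\rangle-\langle f,\mu^L_0\rangle-\int_0^t\langle\mathcal K_Lf,\pi^L_s\rangle ds$$

is conditionally a square-integrable martingale. Its predictable variation is $L^{-1}\int_0^t\langle\Gamma_Lf,\pi_s^L\rangle ds$, where $\Gamma_L$ is defined from $K_L$.

**Lemma 3.** Suppose $\mu_0^L\to c_0$ in $\mathcal P_\lambda$ in probability, and $f\in C^1$ satisfies $|f'|\le Cv/w$. Then $\sup_{t\le T}|M_t^{L,f}|\to0$ in probability. This applies to $v$, to $f_\theta$ and to all $f\in\mathcal F$.

*Proof.* Let $\mathbb P_0,\mathbb E_0$ denote conditioning on the initial state. Put $\tau=\inf\{t:\langle v,\mu_t^L\rangle>A\}$. By Lemma 1(ii), $e^{-C\langle w,\mu_0^L\rangle t}\langle v,\mu^L_t\rangle$ is a nonnegative supermartingale under $\mathbb P_0$. Therefore

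$$\mathbb P_0(\tau\le T)\le A^{-1}e^{C\langle w,\mu_0^L\rangle T}\langle v,\mu_0^L\rangle,$$

and $\limsup_L\mathbb P(\tau\le T)\to0$ as $A\to\infty$.

Lemma 1(i) gives $\mathbb E_0\Psi_{\mu^L_{t\wedge\tau}}(1/L)\le e^{CAt}\Psi_{\mu_0^L}(1/L)$. Before $\tau$ every cluster has $v\le AL$, and so $v^2/L\le(1+A)f_{1/L}$ on the support of $\mu_t^L$. By Doob's inequality and Lemma 1(iii),

$$\mathbb E_0\sup_{t\le T\wedge\tau}|M^{L,f}_t|^2\le C_{A,T,f}\,\Psi_{\mu_0^L}(1/L).$$

For each fixed $\theta$ and large $L$, we have $\Psi_{\mu_0^L}(1/L)\le\Psi_{\mu_0^L}(\theta)$, which tends to $\Psi_{c_0}(\theta)$ in probability. So the right side of the display tends to zero in probability. Let $L\to\infty$ and then $A\to\infty$. ∎

## 3. Proof of Theorem 1

**Lemma 4.** Let the kernels $K_n$ satisfy (K) and (C). Let $\mu^n$ be deterministic càdlàg paths in $\mathcal P_\lambda$ with $\mu^n_0\to c_0$. Let $\pi^n_s\le2(\mu^n_s)^{\otimes2}$ be Borel families of probability measures with $\|\pi^n_s-(\mu^n_s)^{\otimes2}\|_{TV}\to0$. Assume:

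(i) $\lim_{\theta\downarrow0}\limsup_n\sup_{t\le T}\Psi_{\mu^n_t}(\theta)=0$ for every $T$;

(ii) $\langle f,\mu^n_t-\mu^n_0\rangle-\int_0^t\langle\mathcal K_nf,\pi^n_s\rangle ds\to0$ locally uniformly for every $f\in\mathcal F$.

Then a subsequence converges locally uniformly in $W_\lambda$ to an element of $\mathcal S(c_0)$.

*Proof.* By (i) and (4), $\sup_{t\le T}\langle v,\mu^n_t\rangle$ is bounded in $n$. By (3), the integrals in (ii) are equi-Lipschitz on $[0,T]$. Along a diagonal subsequence, $\langle f,\mu^n_t\rangle$ therefore converges locally uniformly to a continuous function $\ell_f(t)$, for each $f\in\mathcal F$.

Let $t_n\to t$. By (i) and (4), $v$ is uniformly integrable under $(\mu^n_{t_n})$, so this sequence is relatively compact in $\mathcal P_\lambda$. Its limit points are determined by the numbers $\ell_f(t)$. It thus converges to a measure $c_t$ that does not depend on $(t_n)$. It follows that $c$ is continuous and that $\mu^n\to c$ locally uniformly.

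For each $s$, we have $\pi^n_s\to c_s^{\otimes2}$ weakly, and $v\otimes v$ is uniformly integrable under $(\pi^n_s)$. By (C) and (3), $\langle\mathcal K_nf,\pi^n_s\rangle\to\langle\mathcal Kf,c_s^{\otimes2}\rangle$. Dominated convergence in (ii) gives (1). ∎

**Proof of (a).** Realize all the systems on one probability space. By Lemma 3, every subsequence has a further subsequence along which, almost surely, $\mu_0^L\to c_0$ and $M^{L,f}\to0$ locally uniformly for all $f\in\mathcal F\cup\{v,f_1,f_{1/2},\dots\}$.

Fix such an outcome. Lemma 1(ii) and Gronwall's lemma bound $\sup_{t\le T}\langle v,\mu^L_t\rangle$ uniformly in $L$. Lemma 1(i) then gives

$$\limsup_L\sup_{t\le T}\Psi_{\mu^L_t}(1/j)\le C\Psi_{c_0}(1/j),$$

with $C$ independent of $j$. By (5), Lemma 4 applies to every further subsequence. Hence $\mathcal S(c_0)$ is nonempty, and the distance from $\mu^L$ to it tends to zero for this outcome. This proves convergence in probability.

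Lemmas 2 and 4, with $K_n=K$ and $\pi^n=(c^n)^{\otimes2}$, also give:

$$\text{if }c^n\text{ are solutions and }c^n_0\to c_0\text{ in }\mathcal P_\lambda,\text{ a subsequence converges to some }c\in\mathcal S(c_0).\tag{6}$$

In particular $\mathcal S(c_0)$ is compact. ∎

For a probability measure $\zeta$, define $G_\zeta f(x)=2\int\mathcal Kf(x,y)\,\zeta(dy)$. Since $\mathcal Kf$ is symmetric,

$$\langle\mathcal Kf,\mu^{\otimes2}-c^{\otimes2}\rangle=\langle G_{(\mu+c)/2}f,\mu-c\rangle.\tag{7}$$

**Proof of (b).** Let $c,\tilde c\in\mathcal S(c_0)$, and work on $[0,T]$. Put

$$e=c-\tilde c,\qquad\zeta=\tfrac12(c+\tilde c),\qquad\Theta(t)=\int_0^t\langle v,|e_s|\rangle ds.$$

By Lemma 2, $\Theta$ is $C^1$. Fix $\theta\in(0,1]$ and write $g=g_\theta$, so that $\frac12\le g\le1/\theta$.

The function $t\mapsto\langle g,|e_t|\rangle$ is Lipschitz. Let $t\in(0,T)$ be a point where it is differentiable. Choose a Borel function $\chi$ with values $\pm1$ such that $|e_t|=\chi e_t$, and set $f=\chi g$. The function $s\mapsto\langle g,|e_s|\rangle-\langle f,e_s\rangle$ is nonnegative and vanishes at $t$. Therefore

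$$\frac d{dt}\langle g,|e_t|\rangle=\langle G_{\zeta_t}f,e_t\rangle=\langle\chi G_{\zeta_t}f,|e_t|\rangle.$$

Since $\chi(x)f(x)=g(x)$ and $|f|=g$,

$$\chi(x)\Delta f(x,y,z)\le\Delta g(x,y,z)+2g(y),\qquad\chi(x)\Delta f(y,x,z)\le\Delta g(y,x,z)+2g(y).$$

Lemma 1(i), condition (K) and (4) now yield

$$\chi(x)\mathcal Kf(x,y)\le Cv(x)v(y)(1+g(y))\le Cv(x)f_\theta(y)/\theta.$$

Integrating and using Lemma 2, we get $\langle g,|e_t|\rangle\le C\theta^{-1}\Psi_{c_0}(\theta)\Theta(t)$. Since $v=g+f_\theta$, Lemma 2 then gives

$$\Theta'(t)\le C\Psi_{c_0}(\theta)\big(1+\Theta(t)/\theta\big)\qquad\text{for all }t\le T,\ \theta\in(0,1].$$

The constant does not depend on $\theta$. Whenever $0<\Theta(t)\le1$, choose $\theta=\Theta(t)$ to obtain $\Theta'\le2C\Psi_{c_0}(\Theta)$. If $\Theta$ were not identically zero, this would give $\int_0^{\theta_1}d\theta/\Psi_{c_0}(\theta)\le2CT$ for some $\theta_1>0$, contradicting (O). ∎

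## 4. Proof of Theorem 2

For a signed measure $\nu$ with $\langle w,|\nu|\rangle<\infty$, put $F_\nu(r)=\nu((r,\infty))$ and $\|\nu\|=\int_0^\infty|F_\nu|$. If $\nu$ has total mass zero, then $\langle f,\nu\rangle=\int f'F_\nu$ for Lipschitz $f$. In that case $\|\nu\|$ is also the cost $\int|x-x'|\,d\gamma$ of the monotone coupling $\gamma$ of $\nu^+$ and $\nu^-$. In particular $W_1(\mu,c)=\|\mu-c\|$.

**Lemma 5.** Assume (Lip).

(i) If $\nu$ has mass zero and $f(x)=\int_0^x\operatorname{sgn}F_\nu$, then $\langle G_\zeta f,\nu\rangle\le2\Lambda\langle w,\zeta\rangle\|\nu\|$ for all $\zeta\in\mathcal P_1$.

(ii) If $f\in C_c^\infty$, then $\mathcal Kf$ and $\Gamma f$ are continuous, and

$$|\mathcal Kf(x,y)-\mathcal Kf(x',y)|\le C_fw(y)|x-x'|,\qquad|\mathcal Kf(x,x)|\le C_fw(x).$$

*Proof.* (i) The function $f$ is 1-Lipschitz, and

$$\int(f(x)-f(x'))\,d\gamma=\|\nu\|=\int|x-x'|\,d\gamma.$$

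So $f(x)-f(x')=|x-x'|$ for $\gamma$-almost every pair. For such a pair and $z\le x\wedge x'$,

$$\Delta f(x,y,z)-\Delta f(x',y,z)=f(x-z)-f(x'-z)-|x-x'|\le0.$$

Likewise $\Delta f(y,x,z)\le\Delta f(y,x',z)$. In the difference $\mathcal Kf(x,y)-\mathcal Kf(x',y)$, the common parts of the kernels thus contribute at most zero. On the remaining parts we use $|\Delta f|\le2z$ and (Lip). This bounds the difference by $\Lambda w(y)|x-x'|$. Integrate against $2\zeta(dy)\gamma(dx,dx')$.

(ii) Since $f$ has compact support,

$$|\Delta f|\le C(z\wedge1),\qquad|\partial_x\Delta f|\le C\frac{1+z}{w(x)},\qquad|\partial_y\Delta f|\le\frac C{w(y)},\qquad|\Delta f(x,x,z)|\le C\frac{1+z}{w(x)}.$$

For $x<x'$, write the increment of $\int\Delta f(\cdot,y,z)K(\cdot,y,dz)$ as

$$\int\Delta f(x',y,z)\,[K(x',y,dz)-K(x,y,dz)]+\int[\Delta f(x',y,z)-\Delta f(x,y,z)]\,K(x,y,dz).$$

By (Lip) and (K), both terms have absolute value at most $Cw(y)(x'-x)$. The same argument applies to the second variable and to $(\Delta f)^2$. The diagonal bound follows from (K). ∎

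**Proof of (a).** By Lemma 5(ii), condition (C) holds with $K_L=K$. Every $c_0\in\mathcal P_1$ is a limit of empirical measures, so Theorem 1(a) gives existence.

For any solution, $\partial_tF_{c_t}(r)=\langle\mathcal K1_{(r,\infty)},c_t^{\otimes2}\rangle$. Its norm in $L^1(dr)$ is at most $2\kappa\langle w,c_0\rangle^2$. By Fubini's theorem, for Lipschitz $f$,

$$\int f'(r)\,\partial_tF_{c_t}(r)\,dr=\langle\mathcal Kf,c_t^{\otimes2}\rangle.\tag{8}$$

Let $e=c-\tilde c$ and $f_s(x)=\int_0^x\operatorname{sgn}F_{e_s}$. Apply the chain rule to $|F_{e_t}(r)|$ and integrate in $r$. By (8), (7) and Lemma 5(i),

$$\|e_t\|=\|e_0\|+\int_0^t\langle G_{(c_s+\tilde c_s)/2}f_s,e_s\rangle ds\le\|e_0\|+\Lambda\langle w,c_0+\tilde c_0\rangle\int_0^t\|e_s\|ds.$$

Gronwall's lemma concludes. ∎

**Proof of (b).** By conditioning, we may assume that the initial state is deterministic. Write $\mu=\mu^L$, $\pi=\pi^L$, $\eta=\eta_L<1$, $e=\mu-c$, $\zeta=(\mu+c)/2$ and $\rho=\langle x,c_0\rangle$.

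If $\langle x,\mu_0\rangle>\rho+1$, then $\|e_0\|\ge\langle x,\mu_0\rangle-\rho>1$. In that case $\|e_t\|\le\langle x,\mu_0\rangle+\rho\le(1+2\rho)\|e_0\|$, and we are done. So assume $\langle w,\mu_t\rangle\le\rho+2$.

*Step 1: moments.* By (K) and (5),

$$\iint z\,w(x+y)^{p-1}K_L(x,y,dz)\,\pi_t(dx,dy)\le C\langle w^p,\mu_t\rangle.\tag{9}$$

Since $\Delta w^p\le pz\,w(x+y)^{p-1}$, Gronwall's lemma gives $\mathbb E\langle w^p,\mu_t\rangle\le C\langle w^p,\mu_0\rangle$ for $t\le T$.

*Step 2: a smoothed distance.* Put

$$R=\eta^{-1/(p-1)},\qquad\sigma(r)=\frac{w(r)^{1-p}}{L\eta}\,1_{w(r)<R}.$$

The function $\sigma$ is nonincreasing and right-continuous. Let $\xi$ be the signed measure equal to $-d\sigma$ on $(0,\infty)$, with an atom $-\sigma(0)$ at $0$. Then $\xi$ has mass zero, $F_\xi=\sigma$, and

$$\langle w,|\xi|\rangle=2\sigma(0)+\int\sigma=\frac1{L\eta}\Big(2+\int_1^Ru^{1-p}du\Big)\le C\eta.\tag{10}$$

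The last inequality follows from the definition of $\eta$, in each of the three ranges of $p$. Define

$$H_r(u)=\frac12\int_{-1}^1|u+a\sigma(r)|\,da,\qquad H_r'(u)=\frac12\int_{-1}^1\operatorname{sgn}(u+a\sigma(r))\,da,$$

$$V_t=\int_0^\infty H_r(F_{e_t}(r))\,dr=\frac12\int_{-1}^1\|e_t+a\xi\|\,da.$$

Then $\|e_t\|\le V_t\le\|e_t\|+C\eta$. For $|h|\le1/L$ we have

$$H_r(u+h)-H_r(u)-H_r'(u)h\le2\eta\,w(r)^{p-1}|h|.\tag{11}$$

Indeed, if $w(r)<R$ this follows from $H_r''\le1/\sigma(r)$. Otherwise the left side is at most $2|h|$, and $\eta w(r)^{p-1}\ge1$.

*Step 3: evolution of $V$.* Let $f_t(x)=\int_0^xH_r'(F_{e_t}(r))\,dr$, which is 1-Lipschitz. An exchange $(x,y,z)$ changes $F_e$ by

$$h=L^{-1}\big(1_{[y,y+z)}-1_{[x-z,x)}\big).$$

Here $|h|\le1/L$, $\int|h|\le2z/L$, and $h$ is supported in $[0,x+y]$. So the jump of $V$ has absolute value at most $2z/L$. By (11), it is also at most

$$L^{-1}\big(\Delta f_{t-}(x,y,z)+4\eta z\,w(x+y)^{p-1}\big).$$

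Between jumps, (8) gives $V_t'=-\langle\mathcal Kf_t,c_t^{\otimes2}\rangle$ for almost every $t$. Let $N$ be the compensated sum of the jumps of $V$. Using (9),

$$V_t\le V_0+N_t+\int_0^t\Big(\langle\mathcal K_Lf_s,\pi_s\rangle-\langle\mathcal Kf_s,c_s^{\otimes2}\rangle+C\eta\langle w^p,\mu_s\rangle\Big)ds.\tag{12}$$

*Step 4: the drift.* Let $q=p\wedge2$. By (5), and since $w\le CL$ on the support of $\mu_s$,

$$|\langle\mathcal K_Lf_s,\pi_s\rangle-\langle\mathcal Kf_s,\mu_s^{\otimes2}\rangle|\le C\delta_L+\frac CL\langle w^2,\mu_s\rangle\le C\delta_L+CL^{1-q}\langle w^p,\mu_s\rangle.$$

Note that $L^{1-q}\le C\eta$.

By (7), it remains to bound $\langle Gf_s,e_s\rangle$, where $G=G_{\zeta_s}$. We have $f_s=\frac12\int_{-1}^1f^a\,da$, with $f^a(x)=\int_0^x\operatorname{sgn}F_{e_s+a\xi}$. Also $|Gf^a|\le Cw$. By Lemma 5(i) and (10),

$$\langle Gf^a,e_s\rangle=\langle Gf^a,e_s+a\xi\rangle-a\langle Gf^a,\xi\rangle\le C\|e_s+a\xi\|+C\eta.$$

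Averaging over $a$ gives $\langle Gf_s,e_s\rangle\le CV_s+C\eta$. Gronwall's lemma, applied pathwise to (12), yields

$$\sup_{t\le T}V_t\le C\Big(\|e_0\|+\delta_L+\eta+\sup_{t\le T}|N_t|+\eta\int_0^T\langle w^p,\mu_s\rangle ds\Big).$$

*Step 5: the martingale.* Since $q\le2$, the Burkholder–Davis–Gundy inequality gives

$$\mathbb E\sup_{t\le T}|N_t|^q\le C\,\mathbb E\sum_{t\le T}|V_t-V_{t-}|^q\le CL^{1-q}\langle w^p,\mu_0\rangle.$$

The last step uses $z^q\le z\,w(x+y)^{p-1}$ and Step 1. Hence $\mathbb E\sup_{t\le T}|N_t|\le C\eta\langle w^p,\mu_0\rangle$. Together with Steps 1 and 4, this proves the estimate.

For independent initial sizes, write $F=F_{c_0}$. Then

$$\mathbb E|F_{\mu_0}-F|\le\min\big(2F,\sqrt{F/L}\big)\le\sigma+2\eta w^{p-1}F.$$

Integration gives $\mathbb EW_1(\mu_0,c_0)\le C\eta\langle w^p,c_0\rangle$, the familiar sampling rate (compare [FG]). ∎

For $1<p<2$, the exponent in the bound for independent data cannot be increased. Take $F_{c_0}=w^{-p'}$ with $p'>p$. Every $L$-point empirical measure $\mu$ satisfies $|F_\mu-F_{c_0}|\ge F_{c_0}$ wherever $F_{c_0}\le1/(2L)$. So $W_1(\mu,c_0)$ is at least a constant times $L^{-(1-1/p')}$.

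**Proof of (c).** Let $M=M^{L,f}$. Subtract (1) from the definition of $M$. By (5), (7) and Lemma 5(ii),

$$\sup_{t\le T}|M_t|\le C\sup_{t\le T}W_1(\mu_t^L,c_t)+C/L.$$

The process $L[M]$ has jumps of size $O(1/L)$ at total rate $O(L)$. So $L[M]_T-\int_0^T\langle\Gamma f,\pi^L_s\rangle ds$ has mean zero and variance $O(1/L)$. By Theorem 1(a) and uniqueness, the integral converges in probability to $\int_0^T\langle\Gamma f,c_s^{\otimes2}\rangle ds$. This limit is positive, because the integrand is continuous and positive at $s=0$. The Davis inequality $\mathbb E[M]_T^{1/2}\le C\,\mathbb E\sup_{t\le T}|M_t|$ concludes. ∎

## 5. Proof of Theorem 3

The kernels below vanish when both clusters have integer size. Clusters of other sizes push integer clusters off the integers. If the tail is heavy enough, an arbitrarily small seed spreads in bounded time.

### 5.1 Two kernels

Choose a smooth $\phi$ supported in $(0,1)$, with $0\le\phi\le2$ and $\int\phi=1$. Choose a smooth $b:\mathbb R_+\to[0,1]$ with

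$$b=1\text{ on }\mathbb N_0,\qquad b=0\text{ on }\mathbb N_0+\tfrac12,\qquad\int wb\,dx\le\tfrac14.$$

Put $a=1-b$. Take $(\beta,\gamma)=(1,0)$ for part (a), and $(\beta,\gamma)=(\frac35,\frac3{10})$ for part (b). Set

$$u=w^\beta,\qquad\ell=(w(x)w(y))^\gamma,\qquad k(x,y,z)=(a(x)+a(y))\,u(x)u(y)\,\ell^{-1}\phi(z/\ell).$$

In the first case $k\le2w(x)w(y)\phi(z)$. In the second case $k=(a(x)+a(y))\,\ell\,\phi(z/\ell)$, and so

$$|\partial_zk|\le2\|\phi'\|_\infty,\qquad k\le4\ell\,1_{z\le\ell}\le Cw(x)w(y)(1+z)^{-7/3}.$$

The second kernel therefore satisfies [LS1, Assumption 1.3], with $\varphi=w^{-7/3}$. By Section 6, both kernels satisfy (K) and (C) for every choice of $\varepsilon_L\to0$.

Let $c_0\in\mathcal P_1$ be carried by $\mathbb N_0$, and assume

$$\int_0^1\frac{d\theta}{\Phi(\theta)}<\infty,\qquad\text{where }\Phi(\theta)=\int\frac{\theta u^2}{1+\theta u}\,dc_0.\tag{13}$$

For $\beta=1$, this is the failure of (O). For $\beta=3/5$, take $c_0(\{n\})$ proportional to $w(n)^{-43/20}$. Then $\Phi(\theta)\ge\frac12\langle u1_{u\ge1/\theta},c_0\rangle\ge C^{-1}\theta^{11/12}$ on $(0,1]$, so (13) holds. This datum has $\langle w^{11/10},c_0\rangle<\infty$.

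Put $h=au$.

**Lemma 6.** There are $T_0,\theta_0>0$ with the following property. Every solution $\tilde c$ with $\tilde c_0\ge c_0/2$, $\langle w,\tilde c_0\rangle=\langle w,c_0\rangle$ and $\langle h,\tilde c_0\rangle>0$ satisfies

$$Z(\tilde c):=\int_0^{T_0}\langle h,\tilde c_t\rangle dt\ge\theta_0.$$

*Proof.* Let $S(t)=\langle h,\tilde c_t\rangle$, which is continuous, and let $\Theta(t)=\int_0^tS$. The constants below do not depend on $\tilde c$. For bounded Borel $f$, equation (1) reads

$$\frac d{dt}\langle f,\tilde c_t\rangle=\iint(f(x')-f(x))\,j_t(x,x')\,dx'\,\tilde c_t(dx),$$

where

$$j_t(x,x-z)=\int k(x,y,z)\,\tilde c_t(dy)\quad(0<z\le x),\qquad j_t(x,x+z)=\int_{y\ge z}k(y,x,z)\,\tilde c_t(dy)\quad(z>0).$$

The definition of $k$ and (K) give, for $x,x'\ge0$ and $n\in\mathbb N_0$,

$$j_t(x,x')\le Cu(x),\qquad\int|x'-x|\,j_t(x,x')\,dx'\le Cw(x),\qquad\int j_t(n,x')\,dx'\le2u(n)S(t).\tag{14}$$

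Testing with $1_{\{n\}}$, we obtain

$$\tilde c_t(\{n\})\ge\tfrac12c_0(\{n\})\,e^{-2u(n)\Theta(t)}.\tag{15}$$

Next, for integers $n\ge8$,

$$\int h(x')\,j_t(n,x')\,dx'\ge\tfrac14u(n)^2S(t).\tag{16}$$

To see this, fix a partner $y$ and keep only the exchanges in which the larger of $n$ and $y$ is the donor. All $z\le\ell$ are allowed, since $\ell\le w(n\vee y)^{3/5}\le(n\vee y)/2$. These exchanges have total rate $u(n)h(y)$. The new size $x'=n\pm z$ satisfies $u(x')\ge u(n)/2$. Its law has density at most $2$, so $a(x')$ has mean at least $1-2\int b\ge\frac12$. Integrating in $y$ gives (16).

Let $u_R=u\wedge R$ and $h_R=au_R$. The function $u_R$ is nondecreasing and $u_R/w$ is nonincreasing. Hence

$$h_R(x')-h_R(x)\ge a(x)\big(h_R(x')-u_R(x)\big)\ge-a(x)\Big(\frac{u(x)}{w(x)}|x'-x|+b(x')w(x')\Big).$$

By (14), it follows that $\int(h_R(x')-h_R(x))\,j_t(x,x')\,dx'\ge-Ch(x)$.

Test the equation with $h_R$. Use the last bound everywhere except at the integers $n\ge8$, where $h_R(n)=0$. Let $R\to\infty$ by monotone convergence, and apply (15) and (16):

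$$S(t)\ge S(0)-C\Theta(t)+\frac18\sum_{n\ge8}u(n)^2c_0(\{n\})\int_0^tS(s)\,e^{-2u(n)\Theta(s)}ds.$$

The integral equals $(1-e^{-2u(n)\Theta(t)})/(2u(n))$, and $1-e^{-2s}\ge s/(1+s)$. The terms with $n<8$ contribute at most $C\theta$ to $\Phi(\theta)$. Therefore

$$\Theta'\ge S(0)-C_1\Theta+\tfrac1{16}\Phi(\Theta).$$

The ratio $\Phi(\theta)/\theta$ is nonincreasing in $\theta$, so (13) forces it to tend to infinity as $\theta\downarrow0$. Choose $\theta_0$ such that $C_1\theta\le\Phi(\theta)/32$ on $(0,\theta_0]$. Since $S(0)>0$, we have $\Theta(t)>0$ for $t>0$. Also $\Theta'\ge\Phi(\Theta)/32$ while $\Theta\le\theta_0$. So $\Theta$ reaches $\theta_0$ by the time $T_0=32\int_0^{\theta_0}d\theta/\Phi(\theta)$. ∎

### 5.2 Proof of (a) and (b)

**Non-uniqueness.** The kernel vanishes when $x,y\in\mathbb N_0$. So the constant curve $c_0$ is a solution, and it has $Z=0$.

Choose $n_*\ge1$ with $c_0(\{n_*\})>0$. For $0<\alpha\le c_0(\{n_*\})/4$, put

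$$c_0^\alpha=c_0+\alpha\big(\delta_{n_*-1/2}+\delta_{n_*+1/2}-2\delta_{n_*}\big).$$

The set $\mathcal S(c_0^\alpha)$ is nonempty, and $Z\ge\theta_0$ on it by Lemma 6. The functional $Z$ is continuous on Skorokhod space, because $h$ is continuous and $0\le h\le w$. Letting $\alpha\to0$ in (6), we find $c\in\mathcal S(c_0)$ with $Z(c)\ge\theta_0$. This solution is not constant. Its delays $t\mapsto c_{(t-s)_+}$, for $s\ge0$, are distinct solutions.

**A random limit.** Take any $\varepsilon_L\to0$ with $1/(2\varepsilon_L)\in\mathbb N$, converging as fast as desired. Fix integer configurations $X^{L,0}$ whose empirical measures converge to $c_0$ in $W_1$. In case (b), require also that their moments of order $11/10$ be bounded. Almost every independent sample from $c_0$ provides such configurations.

For large $L$, obtain $X^{L,\alpha}$ from $X^{L,0}$ by replacing $\lfloor\alpha L\rfloor$ pairs $(n_*,n_*)$ with $(n_*-\frac12,n_*+\frac12)$. The total mass is unchanged. For fixed $\alpha$, Theorem 1(a) and Lemma 6 show that the system started from $X^{L,\alpha}$ satisfies $\mathbb P(Z(\mu^L)>\theta_0/2)\to1$. By a diagonal argument, this remains true for some sequence $\alpha_L\to0$.

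Now start from $X^{L,0}$ or $X^{L,\alpha_L}$, each with probability $\frac12$. Both choices converge to $c_0$. The system started from $X^{L,0}$ never moves. Hence

$$\mathbb P(Z(\mu^L)=0)\ge\tfrac12,\qquad\mathbb P(Z(\mu^L)>\theta_0/2)\to\tfrac12.$$

So no subsequence has a deterministic limit.

In case (b), $w^{11/10}$ is a strictly superlinear admissible moment in the sense of [LS1]. The function $w^{11/10}\varphi$ is integrable and uniformly continuous, and the initial moments are uniformly bounded. All hypotheses of their case 2 therefore hold. ∎

### 5.3 Proof of (c)

Let a cluster of size $i$ give one unit to a cluster of size $j$ at rate

$$k(i,j)=\begin{cases}(1+\lfloor i/4\rfloor)(1+\lfloor j/4\rfloor),&(i,j)\equiv(2,0)\text{ or }(3,1)\pmod4,\\0,&\text{otherwise.}\end{cases}$$

Let $p_n$ be proportional to $(n+1)^{-3}\log(n+2)$, with $\sum_{n\ge0}p_n=\frac12$. For a $C^1$ function $\Theta\ge0$ with $\Theta(0)=0$, put

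$$c_t(4n)=c_t(4n+3)=p_ne^{-(n+1)\Theta(t)},\qquad c_t(4n+1)=c_t(4n+2)=p_n\big(1-e^{-(n+1)\Theta(t)}\big).$$

This curve conserves number and mass, and it has finite moments of all orders $p<2$. Define

$$U(\theta)=\sum_{n\ge0}(n+1)p_n\big(1-e^{-(n+1)\theta}\big).$$

The equation is $\dot c(i)=J_{i-1}-J_i$, where $J_i$ is the net flux from size $i$ to size $i+1$ and $J_{-1}=0$. Substitution gives

$$J_{4n}=-J_{4n+2}=(n+1)U(\Theta)\,c_t(4n),\qquad J_{4n+1}=J_{4n+3}=0.$$

So $c$ is a solution exactly when $\Theta'=U(\Theta)$.

The function $U$ is bounded and continuous, and $U(\theta)\ge C^{-1}\theta\log^2(1/\theta)$ near $0$. Hence $t=\int_0^{\Theta(t)}d\theta/U(\theta)$ defines a global solution that is positive for $t>0$. The function $\Theta\equiv0$ and all delays of this solution give distinct solutions with the same initial datum. ∎

## 6. The hypotheses for model (2)

Let $k\le w(x)w(y)\varphi(z)$ with $\int(1+z)\varphi<\infty$, and let $k$ be jointly continuous on $\{x>0\}$. This follows from [LS1, Assumption 1.3], after absorbing the constant into $\varphi$. We do not need their common modulus of continuity, which excludes $k=xy\varphi(z)$. Take $\lambda=1$ and $\varepsilon\le1$.

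**Condition (K).** It is clear for $K$. It holds uniformly for $K_L$ in each of the following cases.

1. *The function $\varphi$ is nonincreasing.* Then $\varepsilon\sum_d(1+d\varepsilon)\varphi(d\varepsilon)\le\int(2+z)\varphi$.
2. *The function $k$ is $C^1$ in $z$, with $|\partial_zk|\le w(x)w(y)\varphi(z)$.* Apply $\varepsilon\sum_d\psi(d\varepsilon)\le\int\psi+\varepsilon\int|\psi'|$ to $\psi=(1+z)k$.
3. *The regime of [LS1].* Here the total mass is at most $\bar\rho L$ for some $\bar\rho>0$. Also $L\omega(\varepsilon)\to0$, where $\omega$ is the modulus of continuity of an integrable function $\psi\ge(1+z)\varphi$. Restricting the sum in (2) to $d\varepsilon\le\bar\rho L$ does not change the process, and $\varepsilon\sum_{d\varepsilon\le\bar\rho L}\psi(d\varepsilon)\le\int\psi+\bar\rho L\omega(\varepsilon)$.

Cases 1 and 2 require no relation between $\varepsilon$ and $L$.

**Condition (C).** On $[\delta,R]\times[0,R]$, the quantities $\int\Delta f\,K_L(x,y,dz)$ are Riemann sums of a uniformly continuous function. They converge uniformly to the continuous function $\int\Delta f\,K(x,y,dz)$. On $[0,\delta]\times[0,R]$ both are $O(\delta)$, by (K) and $|\Delta f|\le Cz\le C\delta$.

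**The error $\delta_L$.** In case 2 we may take $\delta_L=C\varepsilon$. Indeed, for 1-Lipschitz $f$, the function $\psi(z)=k\,\Delta f$ vanishes at $0$ and satisfies $|\psi'|\le2(1+z)w(x)w(y)\varphi(z)$. Its Riemann sum on $[0,x]$ differs from its integral by at most $2\varepsilon\int_0^x|\psi'|$.

**Condition (Lip).** Suppose $k$ is $C^1$ in $(x,y)$, with $|\partial_xk|\le w(y)\varphi(z)$ and $|\partial_yk|\le w(x)\varphi(z)$. These bounds control every term in (Lip) except $\int_x^{x'}z\,k(x',y,z)\,dz$, for $x<x'$. In that term,

$$k(x',y,z)\le k(z,y,z)+(x'-x)w(y)\varphi(z).$$

So (Lip) holds as soon as $z\,k(z,y,z)\le Cw(y)$. This is immediate from the boundary condition of [LS1]. It is also automatic for nonincreasing $\varphi$, since then $z(1+z)\varphi(z)\le2\int(1+s)\varphi(s)\,ds$.

In particular, suppose these two derivative bounds hold, together with cases 1 and 2. Start from independent sizes with a finite moment of order $p>2$, rounded to the grid. Theorem 2 then gives, for all $L\ge2$ and $\varepsilon\le1$,

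$$\mathbb E\sup_{t\le T}W_1(\mu^L_t,c_t)\le C_T\,\big(L^{-1/2}+\varepsilon\big).$$
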